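\documentclass{amsart}
\usepackage{bm,amssymb,amsmath,amsthm}
\usepackage{natbib}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bfS}{\bm{S}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\uZ}{\underline{Z}}
\allowdisplaybreaks[4]

\begin{document}

\title[Optimal Tests for a Generalized Pareto Process]{Optimal Tests for a Generalized Pareto Process with Unknown Generator}
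\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We test whether a process $\bfX\in C[0,1]$ is a standard generalized Pareto process, using its exceedances over a high threshold. Aulbach and Falk proved local asymptotic normality (LAN) for a real-valued summary of the exceedances in two parametric models. Their optimal tests depend on the generator of the process and on a second order exponent $\delta$. We prove LAN for the complete exceeding paths, for every generator, under a nonparametric condition that is necessary and sufficient.

We then determine the optimal asymptotic power when the generator is unknown, and we construct one test that is maximin for all spectral measures simultaneously. If $\delta$ is only known to lie in a bounded set $\Lambda\subset[0,\infty)$, we find the exact loss of efficiency. A single test attains the resulting bound for all spectral measures if and only if $\Lambda$ does not accumulate at zero.

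In the exponential family model our test is efficient at every generator. Unless the paths are constant, it is strictly more powerful than the optimal test of Aulbach and Falk, which needs the generator.
\end{abstract}

\maketitle

\section{Introduction}

The peaks-over-threshold approach describes large observations by a generalized Pareto distribution. When each observation is a curve, for instance the water level along a coast, the corresponding model is a generalized Pareto process; see \citet{buihz08} and \citet{ferh14}. Before such a model is used for extrapolation, one wants to check it against the observed exceedances.

The hypothesis to be checked is a large one, because the dependence structure of the process is an infinite-dimensional parameter. This paper determines the power that can be achieved without knowing that parameter.

\subsection{Previous work}

We adopt the framework of \citet{aulf12}. Processes are printed in bold.

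\begin{definition}
A \emph{generator} is a process $\bfZ\in C[0,1]$ such that $0\le Z_t\le m$ and $E(Z_t)=1$ for all $t$ and some constant $m$. Fix $M<0$, let $W>0$ be a random variable independent of $\bfZ$, and put
\[
\bfX:=\left(\max\left(-W/Z_t,M\right)\right)_{t\in[0,1]}.
\]
If $W$ is uniform on $(0,1)$, then $\bfX$ is a \emph{standard generalized Pareto process} (GPP).
\end{definition}

The null hypothesis is that $W$ is uniform. \citet{aulf12} study two families of densities of $W$. The first is the $\delta$-neighborhood
\begin{equation}\label{eq:model1}
h_\vartheta(u)=1+\vartheta u^\delta+o(\vartheta u^\delta),\qquad u\downarrow0,
\end{equation}
with $\delta\in(0,1]$ and a remainder that is uniform for small $\abs\vartheta$. The second is the exponential family
\begin{equation}\label{eq:model2}
h_\vartheta(u)=C(\vartheta)\exp(\vartheta T(u)),\qquad 0\le u\le1,
\end{equation}
with $T$ bounded and $T(0+)\ne\int_0^1T(u)\,du$. Given independent copies $\bfX^{(1)},\dots,\bfX^{(n)}$ and a threshold $c=c_n\uparrow0$, they keep the paths that lie entirely above $c$ and record one number for each of them:
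\[
N_n:=\sum_{i\le n}1\{\bfX^{(i)}\ge c\}\,\varepsilon_{\sup_t(X^{(i)}_t/c)},
\]
where $\varepsilon_x$ is the unit mass at $x$. Assuming $A:=E(\inf_tZ_t)>0$, they prove local asymptotic normality (LAN) of $N_n$ in both models. The resulting optimal tests require $A$ and, in model \eqref{eq:model1}, also $\delta$. They therefore propose an omnibus test, which loses efficiency in \eqref{eq:model1} and has efficiency zero in \eqref{eq:model2}. They do not determine how much of this loss is unavoidable.

LAN of $N_n$ in a parametric dependence model is proved in \citet{aulf12a}. \citet{aulf13} give a $\chi^2$-test that needs no knowledge of the dependence structure and compute its limit under local alternatives. For LAN of general truncated and thinned empirical processes see \citet{falk98} and \citet{fali98}. For univariate tails, \citet{drees01} obtains a white noise limit of nonparametric local experiments, and \citet{zhou26} uses LAN in the second order direction to build confidence sets when the exponent is unknown. The moment constraints on the spectral measure, which are central below, were used for bivariate estimation by \citet{eins09}.

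\subsection{Overview of the current paper}

We work with all paths that reach the threshold somewhere,
\[
N_n^*:=\sum_{i\le n}1\Big\{\sup_tX_t^{(i)}\ge c\Big\}\,\varepsilon_{\bfX^{(i)}}.
\]
The process $N_n$ is a function of $N_n^*$.

Section~\ref{sec:lan} gives a necessary and sufficient condition on the distribution of $W$ for LAN to hold with every generator (Theorem~\ref{thm:lan}). Both LAN theorems of \citet{aulf12} are special cases. Every exponent $\delta>-1/2$ is covered, and $A>0$ is not needed for $N_n^*$. In both models, passing from $N_n^*$ to $N_n$ loses information unless $\bfZ$ has constant paths.

Section~\ref{sec:unknown} contains the main results. For known $\delta$, we obtain the maximin power over all generators with a given spectral measure, and one test attains it for every spectral measure (Corollary~\ref{cor:known}). Theorems~\ref{thm:main} and~\ref{thm:impossible} settle the case in which $\delta$ is unknown as well. Theorem~\ref{thm:scalar} answers the same questions for tests based on $N_n$. There, not knowing the generator costs exactly the efficiency factor $\delta^2/(1+\delta)^2$, and not knowing $\delta\in(0,1]$ costs exactly the further factor $(2+\sqrt3)/4$. Section~\ref{sec:exp} treats model \eqref{eq:model2}.

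Several of the tools are classical. These are the link between LAN and differentiability in quadratic mean \citep{lecam86}, its stability under loss of information \citep{lecy88}, efficient score tests \citep{chs96} and sample splitting \citep{bickel82}. The use of the shortest vector in a convex hull of scores goes back to \citet{gast66}; see also \citet{boses95}.

As in \citet{aulf12}, the margins are standardized and each generator is bounded, although the bound need not be known. The power statements are asymptotic for each fixed generator, and no rate of convergence is claimed.

\section{Testing in neighborhoods of a standard GPP}\label{sec:lan}

Throughout the paper
\[
s:=\abs{c_n}\downarrow0,\qquad k:=ns\to\infty,\qquad \eta:=s/\abs M,
\]
and $n$ is so large that $\eta<1$ and $sm\le1$. Put $R:=\sup_tZ_t$, $\uZ:=\inf_tZ_t$ and $\bfS:=\bfZ/R$, with $\bfS:=1$ if $R=0$. The \emph{spectral measure} of $\bfZ$ is the measure
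\[
\sigma:=E\left(R\,1\{\bfS\in\cdot\}\right)\quad\text{on}\quad\bS:=\set{f\in C[0,1]:f\ge0,\ \norm f_\infty=1}.
\]
Its total mass is $\kappa:=E(R)\ge1$, and
\begin{equation}\label{eq:moment}
\int f(t)\,\sigma(df)=1,\qquad t\in[0,1].
\end{equation}
Conversely, any finite measure $\sigma$ on $\bS$ satisfying \eqref{eq:moment} is the spectral measure of the generator $\bfZ^\sigma:=\kappa\bfS$, where $\bfS$ has distribution $\sigma/\kappa$. We write $\cZ(\sigma)$ for the class of all generators with spectral measure $\sigma$.

Let $Y^*:=W/(sR)$ and $Y:=W/(s\uZ)$. The path $\bfX$ reaches $c$ if and only if $Y^*\le1$, and then
\begin{equation}\label{eq:path}
\bfX=cY^*/(\bfS\vee\eta Y^*).
\end{equation}
Observing such a path thus amounts to observing $(Y^*,\bfS\vee\eta Y^*)$. Similarly, $\bfX\ge c$ if and only if $Y\le1$, and then $Y=\sup_t(X_t/c)$.

\subsection{Local asymptotic normality}

We begin with a version of Le Cam's criterion for rare events. Let $\nu$ be a finite measure on a space $\bE$, and add a point $\partial$ that stands for ``no exceedance''. Let $P_n$ be the probability measure on $\bE\cup\{\partial\}$ that equals $s\nu$ on $\bE$. Norms and inner products without a subscript are those of $L^2(\nu)$. For independent observations $O_1,\dots,O_n$ and $\ell\in L^2(\nu)$ put
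\[
\Delta_n(\ell):=k^{-1/2}\Big(\sum_{i:\,O_i\in\bE}\ell(O_i)-k\int\ell\,d\nu\Big).
\]
Under $P_n$ this variable is centered with variance at most $\norm\ell^2$. By Lindeberg's theorem it is asymptotically $N(0,\norm\ell^2)$.

Let $Q_n$ be probability measures with Lebesgue decomposition $sq_n\,d\nu+dQ_n^\perp$ on $\bE$. We say that $(Q_n)$ has \emph{tangent} $\ell$ if
\[
\big\Vert2\sqrt k(\sqrt{q_n}-1)-\ell\big\Vert\to0,\qquad nQ_n^\perp(\bE)\to0.
\]
This holds in particular if $Q_n^\perp=0$ and $q_n=1+\ell_n/\sqrt k$, where $\norm{\ell_n-\ell}\to0$ and $\norm{\ell_n}_\infty=o(\sqrt k)$. We call such a sequence \emph{simple}. Truncating $\ell$ yields a simple sequence with any given tangent.

\begin{lemma}\label{lem:lecam}
Let $(\tilde Q_n)$ be simple with tangent $\ell$. For any $(Q_n)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(Q_n)$ has tangent $\ell$;
\item[(ii)] the variational distance between $Q_n^n$ and $\tilde Q_n^n$ tends to zero;
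\item[(iii)] $\log(dQ_n^n/dP_n^n)=\Delta_n(\ell)-\norm\ell^2/2+o_{P_n^n}(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $P_n$ the variables $\zeta_i:=(d\tilde Q_n/dP_n)(O_i)-1$ are centered and uniformly $o(1)$, and $nE(\zeta_1^2)\to\norm\ell^2$. Hence $\sum\zeta_i^2\to\norm\ell^2$ in probability. Their value at $\partial$ is $-a_n/\sqrt k$ with $a_n=O(s)$, so
\[
\sum\zeta_i=\Delta_n(\ell_n+a_n)=\Delta_n(\ell)+o_P(1).
\]
Expanding the logarithm gives (iii) for $\tilde Q_n$. The likelihood ratios $\tilde D_n:=d\tilde Q_n^n/dP_n^n$ have bounded second moments $(1+E(\zeta_1^2))^n$, so they are uniformly integrable.

Put $D_n:=dQ_n^n/dP_n^n$. Since $\log\tilde D_n$ is tight, (iii) is equivalent to $D_n-\tilde D_n\to0$ in probability. This follows from (ii). It also implies (ii), because the variational distance equals $E(\tilde D_n-D_n)^+$.

Hellinger affinities multiply over products, so (ii) is equivalent to
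\[
n\int\Big(\sqrt{dQ_n}-\sqrt{\smash[b]{d\tilde Q_n}}\Big)^2\to0.
\]
The point $\partial$ contributes at most $n(Q_n(\bE)-\tilde Q_n(\bE))^2/(1-\tilde Q_n(\bE))$. By the Cauchy--Schwarz inequality this is at most a constant times the contribution of $\bE$. The latter is $k\Vert\sqrt{q_n}-\sqrt{\tilde q_n}\Vert^2+nQ_n^\perp(\bE)$, which tends to zero if and only if (i) holds.
\end{proof}

We apply the lemma to $(Y^*,\bfS)$ with $\nu^*:=dy\otimes\sigma$ on $(0,1]\times\bS$, and, if $A>0$, to $Y$ with $\nu_A:=A\,dy$ on $(0,1]$. The corresponding versions of $\Delta_n$ are denoted by $\Delta_n^*$ and $\Delta_n^A$. For $g\in L^2(0,m]$ define
\[
K^*g(y,f):=\frac{E(R\,g(yR)\mid\bfS=f)}{E(R\mid\bfS=f)},\qquad Kg(y):=\frac{E(\uZ\,g(y\uZ))}A,
\]
with the convention $g(0)=0$.

\begin{lemma}\label{lem:density}
The operators $K^*$ and $K$ are contractions from $L^2(0,m]$ into $L^2(\nu^*)$ and $L^2(\nu_A)$, and they are contractions for the supremum norm. If $W$ has density $1+g(u/s)$ for $u\in(0,sm]$, then $(Y^*,\bfS)$ has $\nu^*$-density $s(1+K^*g)$ on $(0,1]\times\bS$, and $Y$ has $\nu_A$-density $s(1+Kg)$ on $(0,1]$.
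\end{lemma}

\begin{proof}
The operator $K^*$ is a weighted average. This gives the bound in the supremum norm and, by Jensen's inequality,
\[
\int(K^*g)^2\,d\nu^*\le E\int_0^1R\,g(yR)^2\,dy=E\int_0^Rg(x)^2\,dx\le\int_0^mg(x)^2\,dx.
\]
For bounded $\psi$, conditioning on $\bfZ$ gives
\[
E\big(\psi(Y^*,\bfS)1\{Y^*\le1\}\big)=sE\int_0^1\psi(y,\bfS)R\,(1+g(yR))\,dy=s\int\psi\,(1+K^*g)\,d\nu^*.
\]
For $Y$, replace $R$ by $\uZ$ and omit $\bfS$.
\end{proof}

In particular, the null distribution of $N_n^*$ depends on $\bfZ$ only through $\sigma$, and that of $N_n$ only through $A$.

Now let $H_n$ be arbitrary distributions on $(0,\infty)$, with Lebesgue decomposition $h_n(u)\,du+dH_n^\perp$. Let $L_n^*$ and $L_n$ be the loglikelihood ratios of $N_n^*$ and $N_n$ for $W\sim H_n$ against the null hypothesis $P_0$.

\begin{theorem}\label{thm:lan}
Suppose that there is a function $g$ such that, for every $m>0$, we have $g\in L^2(0,m]$ and
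\begin{equation}\label{eq:cond}
\int_0^m\Big(2\sqrt k\big(h_n(sx)^{1/2}-1\big)-g(x)\Big)^2dx\to0,\qquad nH_n^\perp((0,sm])\to0.
\end{equation}
Then, for every generator,
\begin{align}
L_n^*&=\Delta_n^*(K^*g)-\frac12\int(K^*g)^2\,d\nu^*+o_{P_0}(1),\label{eq:lan1}\\
L_n&=\Delta_n^A(Kg)-\frac12\int(Kg)^2\,d\nu_A+o_{P_0}(1)\qquad\text{if }A>0.\label{eq:lan2}
\end{align}
Conversely, suppose that for every generator with constant paths one of these expansions holds with some square integrable function in place of $K^*g$ or $Kg$. Then \eqref{eq:cond} holds for some $g$.
\end{theorem}

\begin{proof}
Let $m$ bound $\bfZ$, and replace $W/s$ by $\partial$ whenever it exceeds $m$. Condition \eqref{eq:cond} says that this variable has tangent $g$ with respect to Lebesgue measure on $(0,m]$. Together with $\bfZ$ it determines $(Y^*,\bfS)$ on $\{Y^*\le1\}$. By Lemma~\ref{lem:lecam}, we change the joint distribution of the exceedances by $o(1)$ in variation if we assume that $H_n$ has density $1+g_n(u/s)/\sqrt k$ on $(0,sm]$, where $g_n\to g$ in $L^2$ and $\norm{g_n}_\infty=o(\sqrt k)$. The likelihood ratios then change by $o(1)$ in $L^1(P_0)$, which does not affect the assertions.

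By Lemma~\ref{lem:density}, the distributions of $(Y^*,\bfS)$ and of $Y$ are now simple sequences with tangents $K^*g$ and $Kg$. Their likelihood ratios are symmetric in the observations, so they are also those of the associated point processes. This proves \eqref{eq:lan2}.

For \eqref{eq:lan1} we must account for the truncation in \eqref{eq:path}. Let $\mathcal F_n$ be the $\sigma$-field generated by $(y,f)\mapsto(y,f\vee\eta y)$. The likelihood ratio of $N_n^*$ is obtained by replacing $K^*g_n$ with its conditional expectation $\ell_n$ given $\mathcal F_n$ under $\nu^*/\kappa$. The $\mathcal F_n$ increase and generate the Borel $\sigma$-field. Martingale convergence gives $\ell_n\to K^*g$ in $L^2(\nu^*)$, and $\norm{\ell_n}_\infty=o(\sqrt k)$. So $\ell_n$ again defines a simple sequence with tangent $K^*g$, and \eqref{eq:lan1} follows.

For the converse take $m\ge1$, and let $\bfZ\equiv m$ with probability $1/m$ and $\bfZ\equiv0$ otherwise. Then $A=1$, $Y=Y^*$ and $L_n=L_n^*$. On $(0,1]$ the distribution of $Y$ has absolutely continuous part $sh_n(smy)\,dy$ and singular mass $H_n^\perp((0,sm])/m$. The implication from (iii) to (i) in Lemma~\ref{lem:lecam} yields \eqref{eq:cond} on $(0,m]$. The limits for different $m$ agree on their common domain.
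\end{proof}

The proof also shows that, under \eqref{eq:cond}, the distributions of $(Y^*,\bfS)$ and $Y$ have tangents $K^*g$ and $Kg$. Replacing $K^*g$ by its conditional expectation given $\mathcal F_n$ yields a central sequence that is a function of $N_n^*$.

\subsection{Testing with a known generator}

For $\delta>-1/2$, a \emph{$(\delta,\xi)$-alternative} is a sequence $(H_n)$ that satisfies \eqref{eq:cond} with $g(x)=\xi x^\delta$. Such sequences exist by a diagonal argument. By Lemma~\ref{lem:lecam}, the asymptotic power of a test does not depend on which one is chosen.

In model \eqref{eq:model1}, with any $\delta>0$, suppose that $ns^{1+2\delta}\to\infty$ and put $\vartheta_n=\xi(ns^{1+2\delta})^{-1/2}$. Then $\sqrt k(h_{\vartheta_n}(sx)-1)\to\xi x^\delta$ uniformly on bounded sets, so this is a $(\delta,\xi)$-alternative.

Put $B:=E(\uZ^{1+\delta})$, and let $b=b_{\bfZ,\delta}>0$ be the $\sigma$-density of $E(R^{1+\delta}1\{\bfS\in\cdot\})$. For $g(x)=\xi x^\delta$ we have
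\[
Kg(y)=\xi\frac BAy^\delta,\qquad K^*g=\xi\ell_{\bfZ,\delta},\quad\text{where }\ell_{\bfZ,\delta}(y,f):=y^\delta b_{\bfZ,\delta}(f).
\]
For $\delta\in(0,1]$, expansion \eqref{eq:lan2} is therefore the first LAN theorem of \citet{aulf12}.

Let $\Phi$ be the standard normal distribution function and $u_\alpha:=\Phi^{-1}(1-\alpha)$. For $\xi>0$, the Neyman--Pearson tests based on $N_n$ and $N_n^*$ have asymptotic powers $\Phi(\xi\sqrt{I_\delta}-u_\alpha)$ and $\Phi(\xi\sqrt{I_\delta^*}-u_\alpha)$, where
\[
I_\delta:=\frac{B^2}{A(1+2\delta)},\qquad I_\delta^*:=\frac1{1+2\delta}\int b^2\,d\sigma,
\]
and $I_\delta:=0$ if $A=0$. Since $A=\int\min f\,d\sigma$,
\[
B^2=\Big(\int b\,(\min f)^{1+\delta}\,d\sigma\Big)^2\le\int b^2\,d\sigma\int(\min f)^{2+2\delta}\,d\sigma\le A\int b^2\,d\sigma.
\]
If $A>0$, equality in the first step forces $\min f>0$ almost everywhere, and equality in the second forces $\min f\in\{0,1\}$. Hence $I_\delta<I_\delta^*$ unless $\bfZ$ has constant paths.

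\section{Testing with an unknown generator}\label{sec:unknown}

From now on $\delta\ge0$ and $\alpha\in(0,1/2)$. We treat $\xi>0$; the case $\xi<0$ follows by reversing signs. A sequence $\varphi=(\varphi_n)$ of possibly randomized tests is a \emph{level-$\alpha$ test} if
\[
\limsup_{n\to\infty}\ \sup_{\bfZ\le m}E_{0,\bfZ}(\varphi_n)\le\alpha\qquad\text{for every }m\ge1.
\]
Its power under a $(\delta,\xi)$-alternative with generator $\bfZ$ is denoted by $\beta_n(\bfZ,\delta,\xi)$.

Up to Section~\ref{sec:scalar}, tests are based on $N_n^*$, and $\nu=\nu^*$. We allow them to use the labels $i$ of the exceedances. Averaging over permutations of the labels removes this dependence and leaves the power unchanged.

\subsection{Bounds for the power}

Regard $L^2(\sigma)$ as the subspace of $L^2(\nu)$ of functions that do not depend on $y$. Let $\cV\subset L^2(\sigma)$ be the closure of the \emph{linear forms} $f\mapsto\sum_{l\le d}a_lf(t_l)$. Let $\Pi$ be the orthogonal projection onto $\cV$, and let $\cV^\perp$ be the orthogonal complement of $\cV$ in $L^2(\sigma)$. For $\psi\in L^2(\nu)$ put
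\[
\bar\psi(f):=\int_0^1\psi(y,f)\,dy,\qquad\psi^\circ:=\psi-\bar\psi+\Pi\bar\psi.
\]
Then $\psi^\circ$ is the projection of $\psi$ onto $\Psi:=\{\psi\in L^2(\nu):\bar\psi\in\cV\}$, and $\psi-\psi^\circ\in\cV^\perp$.

The first lemma shows that every direction in $\cV^\perp$ can be realized within the null hypothesis. Truncating a direction violates the constraints \eqref{eq:moment}, but one additional atom restores all of them.

\begin{lemma}\label{lem:null}
For each $\gamma\in\cV^\perp$ there are uniformly bounded generators $\bfZ_n$ for which the null distributions of $(Y^*,\bfS)$ have tangent $\gamma$.
\end{lemma}

\begin{proof}
Put $\gamma_n:=\gamma1\{\abs\gamma\le\sqrt k\}$ and $\sigma_n':=(1+\gamma_n/\sqrt k)\sigma$. By dominated convergence, the distributions that equal $s\,dy\otimes\sigma_n'$ on $(0,1]\times\bS$ have tangent $\gamma$. Since $\gamma\in\cV^\perp$, the continuous function $m_n(t):=\int f(t)\,\sigma_n'(df)$ satisfies
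\[
r_n:=\norm{m_n-1}_\infty\le k^{-1/2}\int\abs{\gamma-\gamma_n}d\sigma\le k^{-1}\int\gamma^21\{\abs\gamma>\sqrt k\}\,d\sigma=o(1/k).
\]
The function $d_n:=1-m_n/(1+r_n)$ takes values in $[0,2r_n]$. Put
\[
\sigma_n:=\frac{\sigma_n'}{1+r_n}+\norm{d_n}_\infty\varepsilon_{d_n/\norm{d_n}_\infty},
\]
omitting the atom if $d_n=0$. This measure satisfies \eqref{eq:moment}, and its mass tends to $\kappa$. Replacing $\sigma_n'$ by $\sigma_n$ changes the distribution of one observation by $o(s/k)=o(1/n)$ in variation. By Lemma~\ref{lem:lecam}, the generators $\bfZ_n:=\bfZ^{\sigma_n}$ have the required property.
\end{proof}

For a test $\varphi$ and a spectral measure $\sigma$, define the normalized gradient $\lambda_n\in L^2(\nu)$ of the power function by
\[
\ip{\lambda_n}h=E_{0,\bfZ^\sigma}\big(\varphi_n\Delta_n^*(h)\big)/\Phi'(u_\alpha),\qquad h\in L^2(\nu).
\]
The sequence $(\lambda_n)$ is bounded, so it has weak limit points.

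\begin{lemma}\label{lem:gradient}
Let $\varphi$ be a level-$\alpha$ test and $h\in L^2(\nu)$.
\begin{enumerate}
\item[(i)] Along distributions with tangent $h$, the upper limit of the power is at most $\Phi(\norm{h^\circ}-u_\alpha)$.
\item[(ii)] Let $a>0$. Suppose that for each $\xi>0$ the lower limit of the power along the tangent $\xi h$ is at least $\Phi(\xi a-u_\alpha)$. Then each weak limit point $\lambda$ of $(\lambda_n)$ satisfies $\lambda\in\Psi$, $\norm\lambda\le1$ and $\ip\lambda{h^\circ}\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $h'\in L^2(\nu)$, and let $F$ be the span of $h,h^\circ,h',(h')^\circ$. Every subsequence has a further subsequence along which $(\varphi_n,\Delta_n^*|_F)$ converges in distribution under the null hypothesis, say to $(\varphi_\infty,\Delta)$. By Lemma~\ref{lem:lecam} and uniform integrability, the power along a tangent $v\in F$ then converges to
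\[
\beta(v):=E\big(\varphi_\infty\exp(\Delta(v)-\norm v^2/2)\big).
\]
Lemma~\ref{lem:null} gives $\beta(v-v^\circ)\le\alpha$. The Neyman--Pearson lemma for $v-v^\circ$ against $v$ in this Gaussian shift yields $\beta(v)\le\Phi(\norm{v^\circ}-u_\alpha)$. This proves (i).

For (ii), start from a subsequence along which $\lambda_n\to\lambda$ weakly. The variables $\varphi_n\Delta_n^*(v)$ are bounded in $L^2$, so
\[
\frac d{d\xi}\beta(\xi v)\Big|_{\xi=0}=E(\varphi_\infty\Delta(v))=\Phi'(u_\alpha)\ip\lambda v.
\]
Letting $\xi\downarrow0$ in the hypothesis shows that $\beta(0)=\alpha$. We may therefore compare derivatives at zero in the lower and upper bounds for $\beta$. This gives $\ip\lambda h\ge a$ and $\ip\lambda{h'}\le\norm{(h')^\circ}$. As $h'$ is arbitrary, the second inequality implies $\lambda\in\Psi$ and $\norm\lambda\le1$.
\end{proof}

The information available at the generator $\bfZ$ is thus
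\begin{equation}\label{eq:effinfo}
\norm{\ell_{\bfZ,\delta}^\circ}^2=\frac{\delta^2\norm b^2}{(1+\delta)^2(1+2\delta)}+\frac{\norm{\Pi b}^2}{(1+\delta)^2},\qquad b=b_{\bfZ,\delta}.
\end{equation}
The function $b$ cannot be estimated from the exceedances, since all generators in $\cZ(\sigma)$ give the same null distribution. The next lemma describes how much $b$ can vary.

\begin{lemma}\label{lem:dual}
Let $q\in L^2(\sigma)$. If $\delta=0$, or if $q\ge0$ almost everywhere, then
\[
\inf_{\bfZ\in\cZ(\sigma)}\int q\,b_{\bfZ,\delta}\,d\sigma=\Big(\int q^{1/(1+\delta)}\,d\sigma\Big)^{1+\delta}.
\]
Otherwise the infimum is $-\infty$. The set $\{b_{\bfZ,\delta}:\bfZ\in\cZ(\sigma)\}$ is convex. It contains $\rho^{-\delta}$ for every $\rho$ that is bounded below by a positive constant and satisfies $\int\rho\,d\sigma=1$.
\end{lemma}

\begin{proof}
For $\delta=0$ we have $b=1$, so let $\delta>0$. Both $\sigma$ and $b\sigma$ are linear in the distribution of $\bfZ$, and mixing generators gives convexity. If $\bfS$ has distribution $\rho\sigma$, then $\bfS/\rho(\bfS)$ belongs to $\cZ(\sigma)$ and has $b=\rho^{-\delta}$.

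For $q\ge0$, Jensen's inequality gives
\[
\int qb\,d\sigma=E\big(R^{1+\delta}q(\bfS)\big)\ge\Big(E\big(R\,q(\bfS)^{1/(1+\delta)}\big)\Big)^{1+\delta}=\Big(\int q^{1/(1+\delta)}\,d\sigma\Big)^{1+\delta}.
\]
If $\rho$ is proportional to $(q+a)^{1/(1+\delta)}$ with $a>0$, then
\[
\int q\rho^{-\delta}\,d\sigma\le\Big(\int(q+a)^{1/(1+\delta)}\,d\sigma\Big)^{1+\delta}.
\]
Letting $a\downarrow0$ proves the formula.

Finally, suppose that $\sigma(q<0)>0$. On the event $\{q(\bfS)<0\}$, multiply $\bfZ^\sigma$ by an independent factor that equals $a>1$ with probability $1/a$ and zero otherwise. This preserves $\sigma$ and multiplies $b$ by $a^\delta$ on $\{q<0\}$. Now let $a\to\infty$.
\end{proof}

The least information compatible with $\sigma$ is
\[
J_\delta=J_\delta(\sigma):=\inf_{\bfZ\in\cZ(\sigma)}\norm{\ell^\circ_{\bfZ,\delta}}^2.
\]

\begin{lemma}\label{lem:J}
We have $1\le(1+2\delta)J_\delta(\sigma)\le\kappa^{1+2\delta}$. The upper bound is attained if and only if $1\in\cV$.
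\end{lemma}

\begin{proof}
The function $\psi(y,f):=(y/f(0))^\delta1\{y\le f(0)\}$ has $\bar\psi(f)=f(0)/(1+\delta)$, so it lies in $\Psi$. It satisfies
\[
\norm\psi^2=\frac1{1+2\delta},\qquad\ip\psi{\ell_{\bfZ,\delta}}=\frac{E(Z_0^{1+\delta})}{1+2\delta}\ge\frac1{1+2\delta}.
\]
This gives the lower bound. For $\bfZ^\sigma$ we have $b=\kappa^\delta$. Hence \eqref{eq:effinfo} gives the upper bound, with strict inequality if $1\notin\cV$. If $1\in\cV$, then $y^\delta\in\Psi$ and $\norm{y^\delta}^2=\kappa/(1+2\delta)$. Lemma~\ref{lem:dual} gives $\ip{y^\delta}{\ell_{\bfZ,\delta}}\ge\kappa^{1+\delta}/(1+2\delta)$, so the upper bound is attained.
\end{proof}

\subsection{Asymptotically optimal tests}

Call a Borel function $\psi(y,f)$ \emph{admissible} if it is bounded, if it is Lipschitz in $f$ uniformly in $y$, and if $\bar\psi$ equals a linear form $\sum_la_lf(t_l)$ on all of $\bS$. To undo the truncation at $M$, put
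\[
\psi^{(n)}(y,f):=\psi(y,f\vee\eta)-\eta\sum_la_l1\{f(t_l)\le\eta y\}.
\]
By \eqref{eq:path}, $\psi^{(n)}(Y^*,\bfS)$ is a function of the observed path. Moreover $\Vert\psi^{(n)}-\psi\Vert_\infty=O(\eta)$. Since $x\vee\eta-(\eta-x)^+=x$, we have $\int_0^1\psi^{(n)}(y,f)\,dy=\bar\psi(f)$. By \eqref{eq:moment}, the variables
\[
\zeta_i:=\psi^{(n)}(Y_i^*,\bfS_i)1\{Y_i^*\le1\}-s\sum_la_l
\]
are therefore exactly centered under the null hypothesis, for every generator bounded by $1/s$.

We reserve the first $n_0:=\lceil n/\sqrt k\rceil$ observations for the choice of $\psi$ and put
\[
T_n(\psi):=\sum_{i>n_0}\zeta_i\Big/\max\Big(k,\sum_{i>n_0}\zeta_i^2\Big)^{1/2}.
\]
Note that $n_0/n\to0$ and $n_0s\to\infty$.

\begin{lemma}\label{lem:test}
Let $\psi_1,\psi_2,\dots$ be admissible. There are integers $j_n^0\to\infty$ with the following properties.

If $\hat\jmath\le j_n^0$ is computed from the exceedances among the first $n_0$ observations, then $1\{T_n(\psi_{\hat\jmath})>u_\alpha\}$ is a level-$\alpha$ test.

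Suppose in addition that, under the null hypothesis with spectral measure $\sigma$, the functions $\psi_{\hat\jmath}/\max(1,\norm{\psi_{\hat\jmath}})$ converge in $L^2(\nu)$, in probability, to a unit vector $\psi$. Then
\[
\beta_n(\bfZ,\delta,\xi)\to\Phi\big(\xi\ip\psi{\ell_{\bfZ,\delta}}-u_\alpha\big),\qquad\bfZ\in\cZ(\sigma).
\]
\end{lemma}

\begin{proof}
Let $j_n^0$ grow so slowly that, uniformly for $j\le j_n^0$, we have $\Vert\psi_j^{(n)}-\psi_j\Vert_\infty\to0$ and eventually $\abs{\zeta_i}\le k^{1/4}$. By LAN the alternatives are contiguous, so the assumed convergence holds under them too. After conditioning on the first $n_0$ observations, it suffices to treat arbitrary deterministic sequences $j=j(n)\le j_n^0$.

Put $v_n:=\sum_{i>n_0}E(\zeta_i^2)$ and $w_n:=\max(k,v_n)$. The variance of $\sum_{i>n_0}\zeta_i^2$ is at most $k^{1/2}v_n=o(w_n^2)$. Hence
\[
T_n(\psi_j)=(1+o_P(1))\sum_{i>n_0}\zeta_i/\sqrt{w_n},
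\]
and the summands are bounded by $k^{-1/4}$.

Under the null hypothesis, with any sequence of generators bounded by $1/s$, the sum is centered with variance at most one. By Lindeberg's theorem all its limit distributions are $N(0,\tau^2)$ with $0\le\tau\le1$. Since $u_\alpha>0$, the test has level $\alpha$.

For the power we may use a simple sequence with $\ell_n\to\xi\ell_{\bfZ,\delta}$. With $r_n:=\max(1,\norm{\psi_j})$ we have $\psi_j^{(n)}/r_n\to\psi$. Thus $v_n$ and $w_n$ both equal $kr_n^2(1+o(1))$, and
\[
\sum_{i>n_0}E(\zeta_i)=(n-n_0)sk^{-1/2}\ip{\psi_j^{(n)}}{\ell_n}=\sqrt k\,r_n\big(\xi\ip\psi{\ell_{\bfZ,\delta}}+o(1)\big).
\]
So $T_n(\psi_j)$ is asymptotically $N(\xi\ip\psi{\ell_{\bfZ,\delta}},1)$.
\end{proof}

Let $\Lambda\subset[0,\infty)$ be a nonempty bounded set of exponents. We say that a level-$\alpha$ test \emph{guarantees the efficiency $e>0$ at $\sigma$} if
\[
\liminf_{n\to\infty}\beta_n(\bfZ,\delta,\xi)\ge\Phi\big(\xi\sqrt{eJ_\delta(\sigma)}-u_\alpha\big),\qquad\bfZ\in\cZ(\sigma),\ \delta\in\Lambda,\ \xi>0.
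\]
Let $\cC$ be the closed convex hull in $L^2(\nu)$ of the functions $\ell_{\bfZ,\delta}^\circ/\sqrt{J_\delta}$ with $\bfZ\in\cZ(\sigma)$ and $\delta\in\Lambda$. Put
\[
e_\Lambda=e_\Lambda(\sigma):=\min_{h\in\cC}\norm h^2.
\]
This number is positive. Indeed, $J_\delta$ is bounded on $\Lambda$, and the inner product of $\ell_{\bfZ,\delta}^\circ$ with $f\mapsto f(0)$ is $E(R^\delta Z_0)/(1+\delta)\ge1/(1+\delta)$.

Write the shortest vector of $\cC$ as $\sqrt{e_\Lambda}\,\psi_\sigma$. Then $\psi_\sigma$ is a unit vector in $\Psi$, and the projection theorem for convex sets gives
\begin{equation}\label{eq:separate}
\ip{\psi_\sigma}{\ell_{\bfZ,\delta}}\ge\sqrt{e_\Lambda J_\delta},\qquad\bfZ\in\cZ(\sigma),\ \delta\in\Lambda.
\end{equation}
The convexity statement in Lemma~\ref{lem:dual} shows that $e_{\{\delta\}}(\sigma)=1$.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset[0,\infty)$ be nonempty and bounded.
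\begin{enumerate}
\item[(i)] For each $\sigma$, the largest efficiency that a level-$\alpha$ test can guarantee at $\sigma$ is $e_\Lambda(\sigma)$.
\item[(ii)] Suppose that zero is not an accumulation point of $\Lambda$. Then there is one level-$\alpha$ test such that
\[
\beta_n(\bfZ,\delta,\xi)\to\Phi\big(\xi\ip{\psi_\sigma}{\ell_{\bfZ,\delta}}-u_\alpha\big)
\]
for all $\sigma$, $\bfZ\in\cZ(\sigma)$, $\delta\in\Lambda$ and $\xi>0$. It guarantees the efficiency $e_\Lambda(\sigma)$ at every $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a test guarantees $e$ at $\sigma$, and let $\lambda$ be a weak limit point of its gradients. By Lemma~\ref{lem:gradient}, $\norm\lambda\le1$ and $\ip\lambda h\ge\sqrt e$ for all $h\in\cC$. Taking $h=\sqrt{e_\Lambda}\,\psi_\sigma$ gives $e\le e_\Lambda$. If $e=e_\Lambda$, it also gives $\lambda=\psi_\sigma$. We record this for later use:
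\begin{equation*}\tag{Fact 1}\label{fact1}
\text{if a test guarantees $e_\Lambda(\sigma)$ at $\sigma$, then $\lambda_n\to\psi_\sigma$ weakly.}
\end{equation*}

Consider the polynomials with rational coefficients in $y$ and finitely many variables $f(t)$, $t$ rational. They are dense in $L^2(\nu)$ for every $\sigma$, because these variables are bounded and generate the Borel $\sigma$-field. Let $p_1,p_2,\dots$ enumerate those polynomials $p$ for which $\bar p$ is a linear form. They are admissible. They are also dense in $\Psi$: if a polynomial $p$ is close to $\psi\in\Psi$ and a rational linear form $v$ is close to $\bar\psi$, then $p-\bar p+v$ is close to $\psi$. Applying Lemma~\ref{lem:test} to a sequence of such polynomials that converges to $\psi_\sigma$, with $\hat\jmath=j_n^0$, completes the proof of (i).

The proof of (ii) has three steps.

\emph{Step 1: the candidates.} Put $q_\delta\psi(f):=\int_0^1y^\delta\psi(y,f)\,dy$. Suprema over the empty set are taken to be zero. By assumption,
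\[
C:=\sup_{\delta\in\Lambda\setminus\{0\}}\frac{(1+\delta)(2+\delta)}\delta<\infty.
\]
For $\Gamma\subset\Lambda$ define
\[
\psi_j^\Gamma(y,f):=p_j(y,f)+C(2y-1)\sup_{\delta\in\Gamma\setminus\{0\}}\big(q_\delta p_j(f)\big)^-.
\]
These functions are admissible and do not depend on $\sigma$. Since $\int_0^1y^\delta(2y-1)\,dy=\delta/((1+\delta)(2+\delta))$, they satisfy $q_\delta\psi_j^\Gamma\ge0$ on $\bS$ for $\delta\in\Gamma\setminus\{0\}$.

Let $\psi\in\Psi$ satisfy $q_\delta\psi\ge0$ almost everywhere for $\delta\in\Gamma\setminus\{0\}$. By continuity in $\delta$, the exceptional set can be chosen independently of $\delta$. Outside it, $(q_\delta p_j(f))^-$ is at most the $L^2(0,1)$-norm of $(p_j-\psi)(\cdot,f)$. Hence
\begin{equation*}\tag{Fact 2}\label{fact2}
\norm{\psi_j^\Gamma-\psi}\le(1+C)\norm{p_j-\psi}.
\end{equation*}

\emph{Step 2: the criterion.} For $\psi\in\Psi$, with $q_\delta\psi\ge0$ if $\delta>0$, put
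\[
G_\delta(\psi):=\frac{\big(\int(q_\delta\psi)^{1/(1+\delta)}\,d\nu\big)^{1+\delta}}{\max(1,\norm\psi)}=\inf_{\bfZ\in\cZ(\sigma)}\frac{\ip\psi{\ell_{\bfZ,\delta}}}{\max(1,\norm\psi)}.
\]
The second equality is Lemma~\ref{lem:dual}. The inequality $\abs{a^p-b^p}\le\abs{a-b}^p$ for $a,b\ge0$ and $p\in(0,1]$, together with H\"older's inequality, shows that $G_\delta(\psi)$ is continuous in $\psi$, uniformly for $\delta\in\Lambda$.

By \eqref{eq:separate} and Lemma~\ref{lem:dual}, $q_\delta\psi_\sigma\ge0$ for $\delta\in\Lambda\setminus\{0\}$. So \ref{fact2} shows that $\psi_\sigma$ lies in the closure of the candidates $\psi_j^\Lambda$. The same argument applies with $\{\delta\}$ in place of $\Lambda$. Since $G_\delta\le\sqrt{J_\delta}$ and $J_\delta$ is bounded away from zero on $\Lambda$, we obtain
\begin{equation*}\tag{Fact 3}\label{fact3}
\sup_jG_\delta\big(\psi_j^{\{\delta\}}\big)=\sqrt{J_\delta},\qquad\sup_j\inf_{\delta\in\Lambda}\frac{G_\delta(\psi_j^\Lambda)}{\sqrt{J_\delta}}\ge\sqrt{e_\Lambda}.
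\end{equation*}

\emph{Step 3: the selection.} The first expression for $G_\delta$ contains two integrals of the form $\int F\,d\nu$. Define $\hat G_\delta$ by replacing each of them with
\[
\frac1{n_0s}\sum_{i\le n_0}F(Y_i^*,\bfS_i\vee\eta)1\{Y_i^*\le1\}.
\]
Under the null hypothesis this estimator has mean $\int F(y,f\vee\eta)\,d\nu$ and variance at most $\kappa\norm F_\infty^2/(n_0s)$.

Fix $j$. The integrands that occur for $\psi_j^\Lambda$ and $\psi_j^{\{\delta\}}$, $\delta\in\Lambda$, are uniformly bounded and equicontinuous functions of $y$ and of a fixed finite set of coordinates of $f$. By the Arzel\`a--Ascoli theorem they form a totally bounded set in the supremum norm. For each fixed $d$, therefore,
\[
D_n(d):=\max_{j\le d}\ \sup_{\delta\in\Lambda}\ \max_{\Gamma\in\{\Lambda,\{\delta\}\}}\big|\hat G_\delta(\psi_j^\Gamma)-G_\delta(\psi_j^\Gamma)\big|\to0
\]
in probability, uniformly over all $\sigma$ with $\kappa\le d$. A diagonal argument gives a sequence $j_n\to\infty$, independent of $\sigma$, such that $D_n(j_n)\to0$ in probability for every $\sigma$. We take $j_n\le j_n^0$, where $j_n^0$ is provided by Lemma~\ref{lem:test} for the list $(\psi_j^\Lambda)$.

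Put
\[
\hat J_\delta^{1/2}:=\max\Big((1+2\delta)^{-1/2},\ \max_{j\le j_n}\hat G_\delta\big(\psi_j^{\{\delta\}}\big)\Big).
\]
Let $\hat\jmath$ be the first index $j\le j_n$ that maximizes $\inf_{\delta\in\Lambda}\hat G_\delta(\psi_j^\Lambda)/\hat J_\delta^{1/2}$. All these quantities are continuous in $\delta\in\Lambda$, so $\hat\jmath$ is measurable.

By Lemma~\ref{lem:J} and \ref{fact3}, $\hat J_\delta\le J_\delta+o_P(1)$ uniformly on $\Lambda$, and $\hat J_\delta\to J_\delta$ in probability for each $\delta$. The uniform bound and \ref{fact3} show that the maximum defining $\hat\jmath$ is at least $\sqrt{e_\Lambda}-o_P(1)$. Put $\hat\psi:=\psi_{\hat\jmath}^\Lambda/\max(1,\Vert\psi_{\hat\jmath}^\Lambda\Vert)$. For each $\delta\in\Lambda$ and $\bfZ\in\cZ(\sigma)$, the convergence of $\hat J_\delta$ now gives
\[
\ip{\hat\psi}{\ell^\circ_{\bfZ,\delta}}\ge G_\delta(\psi_{\hat\jmath}^\Lambda)\ge\sqrt{e_\Lambda J_\delta}-o_P(1).
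\]
Since $\Vert\hat\psi\Vert\le1$, it follows that $\ip{\hat\psi}h\ge\sqrt{e_\Lambda}-o_P(1)$ for each $h\in\cC$. The choice $h=\sqrt{e_\Lambda}\,\psi_\sigma$ gives $\hat\psi\to\psi_\sigma$ in probability. Lemma~\ref{lem:test} and \eqref{eq:separate} complete the proof.
\end{proof}

For a single exponent we obtain the following solution of the testing problem.

\begin{corollary}\label{cor:known}
Let $\delta\ge0$ be known.
\begin{enumerate}
\item[(i)] Every level-$\alpha$ test satisfies, for all $\bfZ$ and $\xi>0$,
\[
\limsup_{n\to\infty}\beta_n(\bfZ,\delta,\xi)\le\Phi\big(\xi\Vert\ell^\circ_{\bfZ,\delta}\Vert-u_\alpha\big).
\]
\item[(ii)] There is one level-$\alpha$ test such that, for all $\sigma$ and $\xi>0$,
\[
\inf_{\bfZ\in\cZ(\sigma)}\lim_{n\to\infty}\beta_n(\bfZ,\delta,\xi)=\Phi\big(\xi\sqrt{J_\delta(\sigma)}-u_\alpha\big).
\]
No level-$\alpha$ test achieves a larger value for any $\sigma$ and $\xi$.
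\item[(iii)] If $\delta>0$ and $\sigma$ is not a point mass, no level-$\alpha$ test has limiting power equal to the bound in {\upshape(i)} for all $\bfZ\in\cZ(\sigma)$ and $\xi>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Lemma~\ref{lem:gradient}(i). Part (ii) follows from (i) and Theorem~\ref{thm:main} with $\Lambda=\{\delta\}$.

If a test as in (iii) existed, Lemma~\ref{lem:gradient}(ii) would make every $\ell_{\bfZ,\delta}^\circ$ a positive multiple of one vector $\lambda$. The component of $\ell^\circ_{\bfZ,\delta}$ orthogonal to $L^2(\sigma)$ is $(y^\delta-1/(1+\delta))\,b_{\bfZ,\delta}$. So all the functions $b_{\bfZ,\delta}$ would be proportional, which contradicts the last statement of Lemma~\ref{lem:dual}.
\end{proof}

Part (iii) shows that the maximin property in (ii) cannot be strengthened to efficiency at every generator.

If $\uZ\le1$ almost surely, then $B\le A$, and Lemma~\ref{lem:J} gives $I_\delta\le AJ_\delta\le J_\delta$. In this case the test in (ii) is at least as powerful as the optimal test of \citet{aulf12} with known generator. As an extreme example, let $Z_t=2t$ or $Z_t=2(1-t)$, each with probability $1/2$. Then $A=0$ and $N_n$ is empty. On the other hand $\kappa=2$, and $f(0)+f(1)=1$ holds $\sigma$-almost everywhere, so $J_\delta=2^{1+2\delta}/(1+2\delta)$.

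\subsection{Exponents that accumulate at zero}

The assumption in Theorem~\ref{thm:main}(ii) is also necessary. The proof is a category argument, of the kind known from the theory of consistent estimation \citep{lecs60}.

\begin{theorem}\label{thm:impossible}
Let $\Lambda\subset[0,\infty)$ be bounded with zero as an accumulation point. Then no level-$\alpha$ test guarantees the efficiency $e_\Lambda(\sigma)$ at every $\sigma$ with $\kappa=2$.
\end{theorem}

\begin{proof}
We need two facts about $\psi_\sigma$. By \eqref{eq:separate} and Lemma~\ref{lem:dual}, $q_\delta\psi_\sigma\ge0$ for $\delta\in\Lambda\setminus\{0\}$. Letting $\delta\downarrow0$ gives
\begin{equation*}\tag{Fact 4}\label{fact4}
\bar\psi_\sigma\ge0\quad\sigma\text{-almost everywhere}.
\end{equation*}

Let $\chi$ be the shortest vector in the closed convex hull, in $L^2(0,1)$, of the functions $g_\delta(y):=\sqrt{1+2\delta}\,y^\delta$, $\delta\in\Lambda$. As $\Lambda$ is bounded, $\int_0^1\chi\,dy>0$. Suppose that $1\in\cV$. By Lemma~\ref{lem:J}, $\ell^\circ_{\bfZ^\sigma,\delta}/\sqrt{J_\delta}=g_\delta/\sqrt\kappa$, and so $\chi/\sqrt\kappa\in\cC$. Since $\int b_{\bfZ,\delta}\,d\sigma\ge\kappa^{1+\delta}$, we also have
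\[
\ip{\chi/\sqrt\kappa}{\ell^\circ_{\bfZ,\delta}/\sqrt{J_\delta}}\ge\int_0^1\chi g_\delta\,dy\ge\int_0^1\chi^2\,dy=\norm{\chi/\sqrt\kappa}^2.
\]
Thus $\chi/\sqrt\kappa$ is the shortest vector of $\cC$, that is,
\begin{equation*}\tag{Fact 5}\label{fact5}
\psi_\sigma(y,f)=\chi(y)\Big(\kappa\int_0^1\chi^2\,dy\Big)^{-1/2}\qquad\text{if }1\in\cV.
\end{equation*}

\emph{A family of spectral measures.} Let $\pi_l(t):=(1-\abs{3t-l})^+$ and $r_l:=1-2\pi_l$ for $l=0,1,2,3$. The four functions $r_l$ are linearly independent, and their sum is $2$. For $i,j\ge1$ choose nonzero continuous functions $d_{ij}$ with pairwise disjoint supports in $[1/12,1/4]$ and $\norm{d_{ij}}_\infty\le2^{-j-2}$. With $d_{i0}:=0$ put
\[
r_{ij}:=r_0+2^j(d_{i,j-1}-d_{ij}).
\]
Since $\abs{r_0}\le1/2$ on $[1/12,1/4]$, each of the functions $r_l$ and $r_{ij}$ has maximum $1$ and minimum $-1$. Hence $r^\pm:=(1\pm r)/2\in\bS$ for each such function $r$. Telescoping gives
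\begin{equation}\label{eq:relation}
r_1+r_2+r_3+\sum_{j\ge1}2^{-j}r_{ij}=2,\qquad i\ge1.
\end{equation}

In contrast, there is no finite linear relation between $1,r_1,r_2,r_3$ and the $r_{ij}$. To see this, note that $r_0,\dots,r_3$ and the $d_{ij}$ are linearly independent, because the $d_{ij}$ vanish at the points $l/3$. If a relation involved some $r_{ij}$, the largest such $j$ in row $i$ would leave a nonzero multiple of $d_{ij}$. Finally, $1=(r_0+\dots+r_3)/2$ is not in the span of $r_1,r_2,r_3$.

For $\omega$ in the compact metric space $\Omega:=\{0,1\}^{\N\times\N}$ put $w_{ij}:=\omega_{ij}2^{-i-j-1}$, $w:=(1-\sum_{i,j}w_{ij})/3\ge1/6$ and
\[
\sigma_\omega:=w\sum_{l=1}^3\big(\varepsilon_{r_l^+}+\varepsilon_{r_l^-}\big)+\sum_{i,j}w_{ij}\big(\varepsilon_{r_{ij}^+}+\varepsilon_{r_{ij}^-}\big).
\]
This is a spectral measure of mass $2$, and $\omega\mapsto\sigma_\omega$ is continuous in variation.

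A linear form $v$ has the values $v(r^\pm)=a\pm x(r)$, where $a=v(1)/2$ and $x(r)=v(r)/2$. Passing to limits, every $v\in\cV$ has values $a\pm x(r)$ at the atoms of $\sigma_\omega$, with one constant $a$. Using this representation for $v=\bar\psi_{\sigma_\omega}$, define
\[
F(\omega):=x(r_1)+x(r_2)+x(r_3)-a=\ip{\psi_{\sigma_\omega}}{h_\omega},
\]
where $h_\omega(f):=(2w)^{-1}\sum_{l=1}^3\big(1\{f=r_l^+\}-1\{f=r_l^-\}\big)-1/2$.

\emph{The function $F$ is nowhere continuous.} Suppose first that $\omega$ has finitely many ones. By linear independence, there is a linear form with value $2$ at the function $1$ and value zero at every $r$ that occurs in $\sigma_\omega$. Hence $1\in\cV$. By \ref{fact5}, $F(\omega)$ is a negative constant that does not depend on $\omega$.

Suppose next that $\omega_{ij}=1$ for some $i$ and all $j$. By \eqref{eq:relation}, every linear form satisfies
\[
x(r_1)+x(r_2)+x(r_3)+\sum_j2^{-j}x(r_{ij})=2a.
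\]
Both sides are continuous in $L^2(\sigma_\omega)$, because $\sum_j4^{-j}/w_{ij}<\infty$. The identity therefore holds on $\cV$. For $\bar\psi_{\sigma_\omega}$, \ref{fact4} gives $\abs{x(r_{ij})}\le a$, and so $F(\omega)\ge0$.

Both kinds of $\omega$ are dense in $\Omega$. Thus $F$ has no point of continuity.

\emph{Conclusion.} Suppose that $\varphi$ guarantees $e_\Lambda(\sigma_\omega)$ at every $\sigma_\omega$. By \ref{fact1}, $F$ is the pointwise limit of the functions
\[
\omega\mapsto E_{0,\bfZ^{\sigma_\omega}}\big(\varphi_n\Delta_n^*(h_\omega)\big)/\Phi'(u_\alpha).
\]
These are continuous, since $\sigma_\omega$ is continuous in variation and $h_\omega$ is continuous in the supremum norm. By Baire's theorem, a pointwise limit of continuous functions on a complete metric space has a point of continuity. This is a contradiction.
\end{proof}

\subsection{Tests based on $N_n$}\label{sec:scalar}

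For the data used by \citet{aulf12}, the optimal tests are explicit. Write $N_n=\sum_{i\le\tau}\varepsilon_{Y_i}$. Under the null hypothesis and given $\tau$, the $Y_i$ are independent and uniform on $(0,1)$.

Let $\chi$ satisfy $\int_0^1\chi\,dy=0$ and $\int_0^1\chi^2\,dy=1$. The test $\varphi[\chi]$ rejects if $\tau\ge1$ and $\tau^{-1/2}\sum_{i\le\tau}\chi(Y_i)$ exceeds the $(1-\alpha)$-quantile of its null distribution given $\tau$. Its size is at most $\alpha$ for every generator bounded by $1/s$. Put
\[
\chi_\delta(y):=\sqrt{1+2\delta}\,\frac{(1+\delta)y^\delta-1}\delta\quad(\delta>0),\qquad\chi_0(y):=1+\log y,
\]
and $\chi_*:=(\chi_0+\chi_1)/(2+\sqrt3)^{1/2}$. Note that $A=1$ holds only if $\bfZ$ has constant paths.

\begin{theorem}\label{thm:scalar}
Let $\bfZ$ be a generator with $0<A<1$, and put $\tilde I_\delta:=\delta^2I_\delta/(1+\delta)^2$.
\begin{enumerate}
\item[(i)] For $\delta\ge0$ and $\xi>0$, every level-$\alpha$ test based on $N_n$ satisfies
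\[
\limsup_{n\to\infty}\beta_n(\bfZ,\delta,\xi)\le\Phi\big(\xi\tilde I_\delta^{1/2}-u_\alpha\big).
\]
The test $\varphi[\chi_\delta]$ attains this bound.
\item[(ii)] With $e=(2+\sqrt3)/4$, the test $\varphi[\chi_*]$ satisfies
\[
\liminf_{n\to\infty}\beta_n(\bfZ,\delta,\xi)\ge\Phi\big(\xi(e\tilde I_\delta)^{1/2}-u_\alpha\big),\qquad\delta\in(0,1],\ \xi>0.
\]
No level-$\alpha$ test based on $N_n$ has this property with a larger $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in[0,1]$, consider the generator that equals $1$ with probability $a$, and equals $2t$ or $2(1-t)$ with probability $(1-a)/2$ each. It has $E(\uZ)=a$. Taking $a=A(1+\gamma/\sqrt k)$ shows that every constant $\gamma$ is the tangent of a sequence of null distributions of $Y$. Lemma~\ref{lem:gradient} and its proof therefore apply with $\nu=\nu_A$ and $h^\circ=h-\int_0^1h\,dy$. For $h=(B/A)y^\delta$ we have $h^\circ=(\tilde I_\delta/A)^{1/2}\chi_\delta$. This gives the bound in (i).

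Since $\tau/k\to A$ in probability, the statistic of $\varphi[\chi]$ equals $\Delta_n^A(\chi)/\sqrt A+o_{P_0}(1)$, and its critical value tends to $u_\alpha$. By \eqref{eq:lan2} and Le Cam's third lemma, its power tends to
\[
\Phi\Big(\xi\tilde I_\delta^{1/2}\int_0^1\chi\chi_\delta\,dy-u_\alpha\Big).
\]
This completes (i).

With $x_\delta:=\frac12\log(1+2\delta)$, direct integration gives
\[
\int_0^1\chi_\delta\chi_{\delta'}\,dy=\frac{\sqrt{(1+2\delta)(1+2\delta')}}{1+\delta+\delta'}=\frac1{\cosh(x_\delta-x_{\delta'})}.
\]
In particular $\int_0^1(\chi_0+\chi_1)^2\,dy=2+\sqrt3$. The function $1/\cosh x$ is concave where $\abs{\sinh x}\le1$, and $\sinh x_1=1/\sqrt3$. So $\int_0^1\chi_*\chi_\delta\,dy$ is a concave function of $x_\delta\in[0,x_1]$. At both endpoints it equals $(2+\sqrt3)^{1/2}/2$. This proves the first claim of (ii).

Now let a test satisfy the inequality in (ii) with some $e>0$. Lemma~\ref{lem:gradient}(ii) gives, after rescaling by $\sqrt A$, a function $\lambda$ with $\int_0^1\lambda^2\,dy\le1$ and $\int_0^1\lambda\chi_\delta\,dy\ge\sqrt e$ for $\delta\in(0,1]$. By continuity this holds for $\delta=0$ too. Hence
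\[
2\sqrt e\le\int_0^1\lambda(\chi_0+\chi_1)\,dy\le(2+\sqrt3)^{1/2}.\qedhere
\]
\end{proof}

The omnibus test of \citet{aulf12} is $\varphi[\Phi^{-1}]$. Relative to the attainable bound in (i), its efficiency is $(\int_0^1\Phi^{-1}\chi_\delta\,dy)^2$. This equals $3/\pi\approx0.955$ at $\delta=1$ and is numerically about $0.82$ in the limit $\delta\downarrow0$. The test $\varphi[\chi_*]$ guarantees $(2+\sqrt3)/4\approx0.933$ on the whole range.

\section{Testing in an exponential family model}\label{sec:exp}

In model \eqref{eq:model2} put
\[
\vartheta_n:=\frac\xi{\sqrt k\,\big(T(0+)-\int_0^1T(u)\,du\big)}.
\]
Since $T$ is bounded, $h_\vartheta(u)=1+\vartheta\big(T(u)-\int_0^1T(v)\,dv\big)+O(\vartheta^2)$ uniformly in $u$. Hence $\sqrt k(h_{\vartheta_n}(sx)-1)\to\xi$ uniformly for $x\in(0,m]$, and we have a $(0,\xi)$-alternative.

Expansion \eqref{eq:lan2} is now the second LAN theorem of \citet{aulf12}, whose local parameter is $\xi\sqrt A$. With a known generator, the informations are $I_0=A$ and $I_0^*=\kappa$. The difficulty described in Corollary~\ref{cor:known}(iii) does not arise here, because $b_{\bfZ,0}=1$ for every generator.

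\begin{corollary}
Consider testing $\vartheta=0$ against $\vartheta_n$ with $\xi>0$ when the generator is unknown.
\begin{enumerate}
\item[(i)] If $0<A<1$, every level-$\alpha$ test based on $N_n$ has asymptotic power at most $\alpha$.
\item[(ii)] There is one level-$\alpha$ test based on $N_n^*$ that is asymptotically most powerful among such tests, for every generator and every $\xi>0$. Its power tends to $\Phi(\xi\sqrt{J_0}-u_\alpha)$, where
\[
J_0=\norm{\Pi1}^2=\sup\frac{\big(\sum_la_l\big)^2}{\int\big(\sum_la_lf(t_l)\big)^2\,\sigma(df)}\in[1,\kappa].
\]
The supremum is over all linear forms that are nonzero in $L^2(\sigma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:scalar}(i) with $\delta=0$. For (ii), note that $\ell^\circ_{\bfZ,0}=\Pi1$ for all $\bfZ\in\cZ(\sigma)$. The test in Corollary~\ref{cor:known}(ii) thus attains the bound in Corollary~\ref{cor:known}(i) at every generator. The formula for $J_0$ follows from \eqref{eq:moment}, and its range follows from Lemma~\ref{lem:J}.
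\end{proof}

The zero efficiency found by \citet{aulf12} for their omnibus test is therefore shared by every level-$\alpha$ test based on $N_n$. With the complete paths, the information is $J_0\ge1$. This exceeds the information $A$ of their optimal test for every generator whose paths are not constant.

\end{document}
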